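\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbf N}
\def\Z{\mathbf Z}
\def\Q{\mathbf Q}
\def\R{\mathbf R}
\def\g{\gamma}

\title{Stable coordinates and the Semple-Nash modification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez P\'erez and Teissier proved that a monomial valuation of maximal
rank centered on a toric variety, normal or not, is uniformized by finitely
many blowing-ups of logarithmic jacobian ideals. This paper gives a short,
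self-contained proof of their theorem in every dimension and characteristic.
The first part recalls how each blowing-up is computed from a basis of
exponents of least sum. The second part shows that the coordinate forms of
these bases become constant one at a time.
\end{abstract}

\maketitle

\section*{Introduction}

The Semple-Nash modification of a variety is the closure of the graph of its
Gauss map. For a toric variety over an algebraically closed field of
characteristic zero it coincides with the blowing-up of the logarithmic
jacobian ideal (see \cite{GS} and \cite{LJR} for normal varieties, and
\cite{GT}, Proposition 60, in general). The latter operation makes sense over
any field, and it is the only one used below. The main theorem of Gonz\'alez
P\'erez and Teissier (\cite{GT}, Theorem 109) says that after finitely many
such blowing-ups the chart selected by a lexicographic order on the lattice of
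exponents is an affine space. Our purpose is to give a simpler proof of that
statement, which is Theorem \ref{main} below.

The background is the question, going back to Semple \cite{S}, of resolving
singularities by repeating the modification. When each step is followed by
normalization, Hironaka \cite{H} obtained uniformization along divisorial
valuations and Spivakovsky \cite{Sp} resolution of surfaces, both in
characteristic zero. Without normalization, Duarte \cite{Du} proved
independently of \cite{GT} a version of the theorem for toric surfaces, with a
bound on the number of steps. Castillo, Duarte, Leyton-\'Alvarez and Liendo
have since answered Semple's question negatively, by toric examples, in
dimension at least four \cite{CDLL4} and then in dimension three
\cite{CDLL3}. Some restriction on the valuation is therefore necessary. The
history is told in \cite{Du2}. In arbitrary dimension we know of no earlier
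proof of the theorem other than that of \cite{GT}.

Several ingredients come from these works. The description of one blowing-up
in Lemma \ref{chart} is due to Gonz\'alez P\'erez and Teissier and to Grigoriev
and Milman \cite{GM}; we prove it again. From Section 12 of \cite{GT} we take
the plan of enlarging a stable face of the selected cone, the grading attached
to that face, the notion of follower, and the use of descent on the values of
an integral linear form. Duarte's computation in \cite{Du} for the semigroup
generated by $(1,0)$, $(0,1)$ and $(-a,b)$ is a two-dimensional forerunner of
Lemma \ref{catch}. What we add is that lemma, together with an arrangement of
the argument in which a single linear form is followed at a time. With these
there is no need for the toric analogue of Nobile's theorem, the finiteness of
normalization, the splitting of charts along orbits, the comparison of Newton
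polyhedra on orbit closures, or the study of minimal generating sets, all of
which enter the original proof.

\par\medskip
\centerline{\textbf{Part I: The logarithmic jacobian blowing-up}}
\par\medskip

This part fixes the notation and turns the geometric process into a rule for
subtracting lattice vectors. Its content is known; see \cite{CLS} for toric
varieties in general and \cite{GT} for the non-normal setting.

\section{Charts and fans}\label{charts}

Let $k$ be a field and $M$ a lattice of rank $d\geq 1$. Elements of the dual
lattice $N$, and of $N_\Q$ and $N_\R$, are written as linear forms. We put
$\N=\{0,1,2,\dots\}$ and write $\N G$ for the semigroup generated by a set
$G$. Let $\Gamma=\N G$, where $G\subset M$ is finite and $\Z G=M$, and let
$T^\Gamma=\operatorname{Spec}k[t^\Gamma]$. We call $\Gamma$ \textit{regular}
if it is generated by a basis of $M$; then $T^\Gamma$ is an affine space.

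For $E\subset M$ let $J(E)$ be the set of sums of $d$ linearly independent
elements of $E$. The \textit{logarithmic jacobian ideal} of $k[t^\Gamma]$ is
generated by the $t^m$ with $m\in J(\Gamma)$. Multilinearity of the
determinant gives $J(\Gamma)\subset J(G)+\Gamma$, so the exponents in $J(G)$
suffice. For $u\in G$ we have $J(G\cup\{-u\})\subset J(G)+\Z u$. The ideal is
therefore compatible with inverting a monomial, and it defines a sheaf of
ideals on any variety glued from toric charts along such localizations.

Assume that the cone $\R_{\geq0}\Gamma$ is strictly convex, so that its dual
$\sigma\subset N_\R$ has dimension $d$. The blowing-up of the logarithmic
jacobian ideal is covered by the toric charts with semigroups
\begin{equation}\label{blow}
\Gamma+\N\bigl(J(G)-m\bigr),\qquad m\in J(G),
\end{equation}
the charts of $m$ and $m'$ being glued by inverting $t^{m'-m}$. The semigroup
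(\ref{blow}) spans a strictly convex cone exactly when $m$ is a vertex of the
polyhedron $\operatorname{conv}J(G)+\R_{\geq0}\Gamma$. The duals of these
cones are the maximal cones of the normal fan of the polyhedron, which
subdivides $\sigma$. The other charts can be discarded. Indeed, each
$m\in J(G)$ satisfies a relation $\sum_i n_i(m_i-m)+\g=0$ with one or more
vertices $m_i$, integers $n_i>0$ and $\g\in\Gamma$, so $t^{m_1-m}$ is a unit
on the chart of $m$.

Iteration produces varieties $T^\Gamma=X_0\leftarrow X_1\leftarrow\cdots$ and
successive subdivisions $\Sigma_1,\Sigma_2,\dots$ of the fan $\Sigma_0$ of
faces of $\sigma$. The variety $X_j$ is covered by charts
$T^{\Gamma_{j,\tau}}$, one for each $d$-dimensional cone $\tau\in\Sigma_j$,
and $\tau$ is the dual of $\R_{\geq0}\Gamma_{j,\tau}$. In \cite{GT} the
semigroup $\Gamma_{j,\tau}$ is written $\Gamma^{(j+1)}_\tau$.

\section{The charts selected by an order}\label{selected}

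\begin{definition}
A sequence $\underline\nu=(\nu_1,\dots,\nu_s)$ in $N$ defines a
\textit{rational preorder} on $M$, obtained by comparing the vectors
$(\nu_1(m),\dots,\nu_s(m))$ lexicographically. We write
$M_{\geq_{\underline\nu}0}$, or simply $M_{\geq0}$, for its semigroup of
non-negative elements. If the $\nu_i$ span $N_\Q$, for instance if they form a
basis of $N$, the preorder is a total order, called a \textit{rational order}.
\end{definition}

Fix a rational order such that $\Gamma\subset M_{\geq0}$. A sum of positive
elements is never zero, so every finitely generated subsemigroup of
$M_{\geq0}$ spans a strictly convex cone. In particular Section \ref{charts}
applies to $\Gamma$.

We define finite sets $G=G_0\subset G_1\subset\cdots$ as follows. Given $G_j$,
choose a basis $B_j\subset G_j$ of $M_\Q$ whose sum is the least element of
$J(G_j)$. Say that $b\in B_j$ \textit{occurs} in a vector $\g$ if its
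coefficient in the expansion of $\g$ in the basis $B_j$ is not zero. The
\textit{followers} of $g\in G_j$ at step $j$ are $g$ itself and the vectors
$g-b$, where $b\in B_j$ occurs in $g$. Let $G_{j+1}$ be the set of all these
followers, and put
\[
\Gamma_j=\N G_j,\qquad \Gamma_\infty=\bigcup_{j\geq0}\Gamma_j .
\]

We shall use twice the fact that two bases $C$ and $B$ of a vector space can
be \textit{matched}: there is a bijection $c\mapsto c'$ from $C$ to $B$ such
that $c'$ has a non-zero coefficient in the expansion of $c$. Any non-zero
term in the determinant of the change of basis provides one.

\begin{lemma}\label{chart}
For every $j\geq0$ the following hold.
\begin{enumerate}
\item[{\rm i.}] Exactly one $d$-dimensional cone $\tau_j\in\Sigma_j$ satisfies
$\Gamma_{j,\tau_j}\subset M_{\geq0}$, and $\Gamma_{j,\tau_j}=\Gamma_j$.
\item[{\rm ii.}] If $b\in B_j$ occurs in $\g\in\Gamma_j$, then
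$\g-b\in\Gamma_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
i. This is clear for $j=0$; assume it for $j$. Semigroups only grow under
(\ref{blow}), so a chart of $X_{j+1}$ with semigroup in $M_{\geq0}$ comes from
the chart $T^{\Gamma_j}$. The semigroup $\Gamma_j+\N(J(G_j)-m)$ lies in
$M_{\geq0}$ if and only if $m$ is the least element of $J(G_j)$, that is, the
sum of $B_j$. In that case it spans a strictly convex cone, so $m$ is a
vertex. This gives the existence and uniqueness of $\tau_{j+1}$.

It remains to identify this semigroup with $\Gamma_{j+1}$. If $b\in B_j$
occurs in $g\in G_j$, replacing $b$ by $g$ in $B_j$ gives a basis, so
$g-b\in J(G_j)-m$. Conversely, match any basis $C\subset G_j$ with $B_j$. Then
$(\sum_{c\in C}c)-m=\sum_{c\in C}(c-c')$ is a sum of followers.

ii. Write $\g$ as a sum of elements of $G_j$. Then $b$ occurs in one of the
summands $g$, and we replace that summand by its follower $g-b$.
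\end{proof}

\par\medskip
\centerline{\textbf{Part II: Uniformization along a rational order}}
\par\medskip

We keep the notation of Section \ref{selected}, and denote by
$B_j^*\subset N_\Q$ the basis dual to $B_j$. The goal is to show that for
large $j$ the forms in $B_j^*$ do not depend on $j$ and take values in $\N$ on
$\Gamma_\infty$.

The proof runs as follows. Consider the forms which already have this
property, and suppose that their common kernel $W$ is not zero. The order
supplies an integral form which is non-negative on $\Gamma_\infty\cap W$.
Descent on its values yields a further coordinate which has the required
property \textit{on $W$} (Lemma \ref{onW}). Outside $W$ two effects compete:
passing to a follower may lower this coordinate by one, while a change of
basis can only raise it. Lemma \ref{catch} shows that the gains make up for
the losses within a bounded time. The new coordinate then has the required
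property everywhere, which contradicts the definition of $W$.

\section{Stable coordinates}

\begin{definition}
A form $\lambda\in N_\Q$ is a \textit{stable coordinate} if
$\lambda\in B_j^*$ for all large $j$ and $\lambda(\Gamma_\infty)\subset\N$.
\end{definition}

\begin{notation}\label{nota}
There are at most $d$ stable coordinates. Let $\lambda_1,\dots,\lambda_r$ be
all of them, with $r=0$ allowed, and set
\[
W=\{m\in M_\Q\mid\lambda_1(m)=\dots=\lambda_r(m)=0\},\qquad
F=\Gamma_\infty\cap W .
\]
The \textit{degree} $\deg=\lambda_1+\dots+\lambda_r$ takes values in $\N$ on
$\Gamma_\infty$, and $F$ is the set of elements of $\Gamma_\infty$ of degree
zero. For large $j$ we have
\[
B_j=A_j\sqcup\{y_{1,j},\dots,y_{r,j}\},
\]
where $A_j$ is a basis of $W$ and $y_{i,j}$ is the vector of $B_j$ whose
coordinate form is $\lambda_i$. Each $y_{i,j}$ has degree one.
\end{notation}

\begin{lemma}\label{onW}
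Suppose that $W\neq0$. There is a non-zero linear form $\alpha$ on $W$, with
$\alpha(F)\subset\N$, which for every large $j$ is the restriction of some
$a_j\in B_j^*$.
\end{lemma}

\begin{proof}
Let $\nu$ be the first of $\nu_1,\dots,\nu_s$ which is not identically zero on
$W$. Since $F\subset M_{\geq0}$, we have $\nu(F)\subset\N$. Let $U$ be the
$\Q$-span of $F\cap\ker\nu$. It is a proper subspace of $W$. Throughout the
proof $j$ is large.

If $b\in B_j$ occurs in $\g\in\Gamma_j\cap W$, then $b\in A_j$, and
$\g-b\in F$ by Lemma \ref{chart} ii. Hence in this situation
\begin{equation}\label{compare}
0\leq\nu(b)\leq\nu(\g),\qquad\text{and}\qquad
\g-b\in U\ \text{ if }\ \nu(b)=\nu(\g).
\end{equation}
As $j$ is large, $U$ is spanned by elements of $\Gamma_j\cap W\cap\ker\nu$. By
(\ref{compare}), the vectors of $A_j$ which occur in these elements lie in
$F\cap\ker\nu$. So $A_j\cap U$ is a basis of $U$, and $A_j\setminus U$ maps to
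a basis of $W/U$.

Match $A_j$ with $A_{j+1}$ by a bijection $c\mapsto c'$. By (\ref{compare}) at
step $j+1$ we have $\nu(c')\leq\nu(c)$. The non-negative integers
$\sum_{c\in A_j}\nu(c)$ thus form a non-increasing sequence. Once it is
constant, we have $\nu(c')=\nu(c)$, and so $c-c'\in U$, for every $c\in A_j$.
From then on our basis of $W/U$ is independent of $j$.

Fix one element of this basis. Let $x_j\in A_j\setminus U$ be its
representative and $a_j\in B_j^*$ the coordinate form of $x_j$. The
restriction $\alpha$ of $a_j$ to $W$ is the pull-back of a fixed coordinate
form on $W/U$, so it is non-zero and independent of $j$.

Suppose that some $\g\in F$ has $\alpha(\g)\notin\N$, and take one with
$\nu(\g)$ least. Take $j$ so large that $\g\in\Gamma_j$. Since
$\alpha(\g)\neq0$, the vector $x_j$ occurs in $\g$, and so $\g-x_j\in F$. We
have $\alpha(\g-x_j)=\alpha(\g)-1\notin\N$, and $\nu(x_j)>0$ because
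$x_j\in F\setminus U$. This contradicts the choice of $\g$.
\end{proof}

\section{Producing a new stable coordinate}

In this section we suppose that $W\neq0$ and take $\alpha$ and $a_j$ from
Lemma \ref{onW}. Discarding finitely many initial steps changes neither
$\Gamma_\infty$ nor the stable coordinates. We renumber, in this section only,
so that Notation \ref{nota} and Lemma \ref{onW} apply to all $j\geq0$.

Since $\alpha\neq0$, the form $a_j$ is none of the $\lambda_i$, and so
$a_j(y_{i,j})=0$. Evaluation on the basis $B_j$ then gives
\begin{equation}\label{change}
a_l=a_j+\sum_{i=1}^r a_l(y_{i,j})\,\lambda_i\qquad\text{for } l\geq j.
\end{equation}
The vector $y_{i,j+1}\in B_{j+1}$ occurs in $y_{i,j}\in\Gamma_{j+1}$, with
coefficient $\lambda_i(y_{i,j})=1$. By Lemma \ref{chart} ii their difference,
which lies in $W$, belongs to $F$. Therefore
$a_{j+1}(y_{i,j})=\alpha(y_{i,j}-y_{i,j+1})\in\N$, and (\ref{change}) yields
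\begin{equation}\label{grow}
a_{j+1}(\g)\in a_j(\g)+\N\qquad\text{for all }\g\in\Gamma_\infty .
\end{equation}

\begin{lemma}\label{catch}
For every $j\geq 0$ and every $\g\in\Gamma_j$ there is an integer $n$ such that
\[
0\leq n\leq\deg\g\qquad\text{and}\qquad a_{j+n}(\g)\in n+\N .
\]
\end{lemma}

\begin{proof}
We use induction on $\deg\g$, for all $j$ at once. If $a_j(\g)\in\N$ we take
$n=0$. This covers degree zero, since $\alpha(F)\subset\N$.

Suppose that $a_j(\g)\notin\N$, so that $I=\{i\mid\lambda_i(\g)>0\}$ is not
empty. By (\ref{grow}), each sequence $(a_l(y_{i,j}))_{l\geq j}$ is a
non-decreasing sequence of integers starting at $0$. Among the $y_{i,j}$ with
$i\in I$, let $y$ be one whose sequence is the \textit{first} to leave $0$; if
none ever does, take any of them. By (\ref{change}) this choice ensures that,
for all $l\geq j$,
\begin{equation}\label{first}
a_l(y)=0\quad\Longrightarrow\quad a_l(\g)=a_j(\g).
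\end{equation}
Since $y$ occurs in $\g$, the vector $\g-y$ belongs to $\Gamma_{j+1}$, and its
degree is $\deg\g-1$. The induction hypothesis at step $j+1$ gives an integer
$n$ with
\[
1\leq n\leq\deg\g\qquad\text{and}\qquad
a_{j+n}(\g)-a_{j+n}(y)\in(n-1)+\N .
\]
If $a_{j+n}(y)$ were zero, this and (\ref{first}) would give $a_j(\g)\in\N$,
contrary to our assumption. So $a_{j+n}(y)$ is a positive integer, and
$a_{j+n}(\g)\in n+\N$.
\end{proof}

\begin{proposition}\label{new}
For large $j$ the form $a_j$ is independent of $j$ and is a stable coordinate.
\end{proposition}

\begin{proof}
Let $g'$ be a follower of $g\in G_j$ at step $j$. Either $a_j(g')=a_j(g)$, or
else $a_j(g)\neq0$ and $a_j(g')=a_j(g)-1$. Together with (\ref{grow}) this
shows that
\begin{equation}\label{keep}
a_j(g)\in\N\quad\Longrightarrow\quad a_j(g')\in\N
\quad\Longrightarrow\quad a_{j+1}(g')\in\N .
\end{equation}

Let $D$ be the largest degree of an element of $G_0$, and let $l\geq D(D+1)$.
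We claim that $a_l(G_l)\subset\N$. An element of $G_l$ is the last term of a
sequence $g_0,\dots,g_l$ in which $g_j\in G_j$ and $g_{j+1}$ is a follower of
$g_j$ at step $j$. The degrees of these $l+1$ vectors are non-increasing and
lie in $\{0,\dots,D\}$, so some $D+1$ consecutive terms $g_j,\dots,g_{j+D}$
have the same degree. For $j\leq h<j+D$ the difference $g_h-g_{h+1}$ is then
zero or an element of $A_h$. It thus lies in $W$, and $\alpha$ takes the value
$0$ or $1$ on it. Lemma \ref{catch} gives $n\leq D$ with
$a_{j+n}(g_j)\in n+\N$, whence
\[
a_{j+n}(g_{j+n})=a_{j+n}(g_j)-\sum_{h=j}^{j+n-1}\alpha(g_h-g_{h+1})\in\N .
\]
Repeated use of (\ref{keep}) gives $a_l(g_l)\in\N$, which proves the claim.

By the claim and (\ref{keep}), the form $a_l$ is non-negative on $G_{l+1}$ as
well. Using (\ref{grow}) we obtain, for every $i$,
\[
0\leq a_l(y_{i,l+1})\leq a_{l+1}(y_{i,l+1})=0 .
\]
So $a_l$ and $a_{l+1}$ agree on the $y_{i,l+1}$. They also agree on $W$, hence
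they are equal. The forms $a_l$ with $l\geq D(D+1)$ therefore all coincide,
and by the claim this form takes values in $\N$ on $\Gamma_\infty$.
\end{proof}

\begin{example}
The coordinate $a_j$ may get worse before it improves. Let $x,y$ be a basis of
$M$, compare vectors first by the coefficient of $y$ and then by that of $x$,
and take $G_0=\{x,y,3y-x\}$. Then $B_0=B_1=\{x,y\}$ and $B_2=\{x,y-x\}$. The
coefficients of $x$ in the successive followers $3y-x$, $3y-2x$, $3y-3x$, with
respect to $B_0$, $B_1$, $B_2$, are $-1$, $-2$, $0$.
\end{example}

\section{The main result and its interpretation with valuations}

\begin{theorem}[Gonz\'alez P\'erez and Teissier]\label{main}
Let $\Gamma\subset M$ be a finitely generated semigroup with $\Z\Gamma=M$. Let
$\underline\nu$ be a basis of $N$, or any finite sequence in $N$ spanning
$N_\Q$, such that $\Gamma\subset M_{\geq_{\underline\nu}0}$.
\begin{enumerate}
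\item[{\rm (i)}] Each fan $\Sigma_j$ has exactly one $d$-dimensional cone
$\tau_j$ whose semigroup $\Gamma_{j,\tau_j}$ lies in
$M_{\geq_{\underline\nu}0}$.
\item[{\rm (ii)}] For large $j$ the cone $\tau_j$ and the semigroup
$\Gamma_{j,\tau_j}$ are independent of $j$, and this semigroup is regular.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{chart} gives (i) and the equality $\Gamma_{j,\tau_j}=\Gamma_j$.

If $W$ were not zero, Proposition \ref{new} would provide a stable coordinate
whose restriction $\alpha$ to $W$ is not zero. But every stable coordinate
vanishes on $W$. Hence $W=0$, that is, $r=d$. For large $j$ we then have
$B_j^*=\{\lambda_1,\dots,\lambda_d\}$, so $B_j$ is a fixed basis $B$ of
$M_\Q$. Since the $\lambda_i$ take values in $\N$ on $\Gamma_\infty$,
\[
\N B\subset\Gamma_j\subset\Gamma_\infty\subset\N B .
\]
Thus $\Gamma_j=\N B$, and $B$ is a basis of the lattice $M$ because
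$\Z\Gamma_j=M$. The cone $\tau_j$ is the dual of $\R_{\geq0}B$.
\end{proof}

The extension to rational preorders in Section 14 of \cite{GT} follows, as it
does there, by refining the preorder to an order.

\begin{corollary}\label{pre}
Suppose that $\R_{\geq0}\Gamma$ is strictly convex and that
$\Gamma\subset M_{\geq_{\underline\nu}0}$ for a rational preorder. For large
$j$, some $d$-dimensional cone $\tau\in\Sigma_j$ has a regular semigroup
$\Gamma_{j,\tau}$ contained in $M_{\geq_{\underline\nu}0}$.
\end{corollary}

\begin{proof}
Append to $\underline\nu$ a vector of $N$ interior to $\sigma$, and then a
basis of $N$. The resulting sequence $\underline\mu$ defines a rational order
with $\Gamma\subset M_{\geq_{\underline\mu}0}\subset
M_{\geq_{\underline\nu}0}$. Apply Theorem \ref{main} to $\underline\mu$.
\end{proof}

\begin{corollary}
Suppose that $\R_{\geq0}\Gamma$ is strictly convex. Let $v$ be a valuation of
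the function field of $T^\Gamma$, non-negative on $k[t^\Gamma]$, with values
in $\Z^s$ ordered lexicographically; for instance, a monomial valuation of
maximal rank. For large $j$ the center of $v$ on $X_j$ is a smooth point.
\end{corollary}

\begin{proof}
The components of the homomorphism $m\mapsto v(t^m)$ form a sequence
$\underline\nu$ in $N$ with $\Gamma\subset M_{\geq_{\underline\nu}0}$. With
$\tau$ as in Corollary \ref{pre}, the valuation is non-negative on
$k[t^{\Gamma_{j,\tau}}]$. Its center therefore lies in the chart
$T^{\Gamma_{j,\tau}}$, which is an affine space.
\end{proof}

\begin{remark}
The rationality of the order was used only to find the integral form $\nu$ at
the start of the proof of Lemma \ref{onW}. It cannot be omitted. The
three-dimensional example of \cite{CDLL3} gives an infinite increasing
sequence of non-regular semigroups without non-zero invertible elements, each
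defining a chart of the blowing-up of the preceding one. Their union has no
non-zero invertible element either, so it is non-negative for some total group
order on $M$. Along that order the process does not stop.
\end{remark}

\end{document}
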